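\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\coNP}{\textsf{coNP}}
\newcommand{\RS}{\textsf{Relay~SAT}}
\newcommand{\QBF}{\textsf{QBF}}
\newcommand{\chio}{\chi^{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{On the complexity of online coloring with four colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The online chromatic number of a graph was introduced by Gy\'arf\'as and Lehel in 1990. It is the number of colors needed to color a known graph whose vertices arrive one at a time, unlabeled and in an adversarial order. In 1993, Gy\'arf\'as, Kir\'aly and Lehel showed that one can decide in polynomial time whether three colors suffice, if the graph is connected or triangle-free. They conjectured that the question is \NP-complete for four colors. In 2016, B\"ohm and Vesel\'y proved \PSPACE-completeness when the number of colors is part of the input, but their reduction needs an unbounded number of colors.

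We settle the complexity of the four-color problem: it is \PSPACE-complete, even for connected triangle-free planar graphs of maximum degree~$4$ and treewidth~$2$. Thus the conjectured hardness holds, and the conjectured membership in \NP{} fails unless $\NP=\PSPACE$. We deduce \PSPACE-completeness for every fixed number $k\ge4$ of colors, which completes the classification for connected graphs. Part of the proof resembles the way in which Gledel, Oijid, Tavenas and Thomass\'e force the order of the moves in Client-Waiter games.
\end{abstract}

\section{Introduction}

Online coloring goes back to Bean~\cite{Bea76}. The vertices of a graph are revealed one by one, and each must be colored at once and for good. No constant number of colors suffices, even for forests~\cite{Bea76,GL88}. This leads to measuring the difficulty of each graph separately, as proposed by Gy\'arf\'as and Lehel~\cite{GL90}.

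Their parameter is defined by a game between two players, Drawer and Painter, who both know a graph $G$. In each turn, Drawer presents a new vertex together with its edges to the earlier ones. She must keep the presented graph isomorphic to an induced subgraph of $G$, but she does not say where it lies in $G$. Painter then colors the new vertex, and he must keep the coloring proper. The \emph{online chromatic number} $\chio(G)$ is the least number of colors with which he can always do so. In the worst case, knowing $G$ is of little help: Halld\'orsson~\cite{Hal00} showed that $\chio(G)/\chi(G)$ can be of order $|V(G)|/\log^2|V(G)|$.

The study of the complexity of this parameter began with small numbers of colors. A graph satisfies $\chio(G)\le2$ exactly when it is bipartite and has no induced path on four vertices. Gy\'arf\'as, Kir\'aly and Lehel~\cite{GKL93,GKL97,GKL99} proved that $\chio(G)\le3$ can be tested in polynomial time when $G$ is connected or triangle-free. They expected the situation to change with one more color.

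\begin{conjecture}[Gy\'arf\'as, Kir\'aly and Lehel~\cite{GKL93}, see also~{\cite[Section~1]{Kud15}}]\label{conj}
Deciding whether $\chio(G)\le4$ is \NP-complete.
\end{conjecture}

Later work dealt with the problem in which the number $k$ of colors is part of the input. Kudahl proved that it is \coNP-hard and lies in \PSPACE~\cite{Kud13}, and that it is \PSPACE-complete if a part of the graph is colored in advance~\cite{Kud15}. B\"ohm and Vesel\'y~\cite{BV18} then removed the precoloring. Both \PSPACE-hardness proofs use cliques, and hence numbers of colors, that grow with the formula. To our knowledge, no hardness result was known for any fixed~$k$.

One obstacle is that Drawer decides the order of the play, so nothing obliges her to follow the quantifiers of a formula. B\"ohm and Vesel\'y remarked that Chooser-Picker games, now called Client-Waiter games, are also asymmetric, and that their \PSPACE-hardness was open. Gledel, Oijid, Tavenas and Thomass\'e~\cite{GOTT24} proved it in 2024 by means of an intermediate formula game, \textsf{Paired~SAT}, in which one player selects the order. They control this player with a chain of parity constraints. She can meet each constraint only if she has already played the previous part of the chain, and a move made too early lets her opponent break the chain. Our reduction to online coloring has a similar chain.

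\subsubsection*{Overview of the results.}

Our main result determines the complexity of the problem in Conjecture~\ref{conj}.

\begin{theorem}\label{thm:main}
Deciding whether $\chio(G)\le4$ is \PSPACE-complete, even when $G$ is connected, triangle-free and planar, and has maximum degree~$4$ and treewidth~$2$.
\end{theorem}

In particular the problem is \NP-hard, and Conjecture~\ref{conj} as stated is equivalent to $\NP=\PSPACE$. The degree bound is optimal, since the greedy algorithm uses at most four colors on graphs of maximum degree~$3$. Adding universal vertices gives all larger numbers of colors.

\begin{corollary}\label{cor:k}
For every fixed $k\ge4$, deciding whether $\chio(G)\le k$ is \PSPACE-complete, even when $G$ is connected and has treewidth at most $k-2$.
\end{corollary}

Our chain is made of colors rather than parity constraints. Drawer builds a long path and forces Painter to put color~$4$ on every second vertex. She wins if this color reaches the end. She can force it on a vertex only after forcing it on the previous one. If she runs ahead, Painter goes back to greedy coloring and the chain is broken.

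As in~\cite{GOTT24}, we first isolate a formula game whose moves are exactly those that our gadgets allow.

\begin{definition}[\RS]\label{def:relay}
An instance consists of an integer $n\ge2$ and a CNF formula $\varphi$, without negations, over the variables $p_2,q_2,\dots,p_n,q_n$. The game also uses variables $p_1$, $q_1$ and $p_{n+1}$, and starts with $p_1=\top$. In round $i=1,\dots,n$, Satisfier makes one of two moves.
\begin{itemize}[noitemsep]
\item She \emph{keeps}. Then $q_i=\neg p_i$, and Falsifier chooses the value of $p_{i+1}$.
\item She \emph{passes}, which is allowed only if $p_i=\bot$. Then $q_i=\bot$ and $p_{i+1}=\top$.
\end{itemize}
Satisfier wins if the final valuation satisfies $\varphi$, and Falsifier wins otherwise.
\end{definition}

\begin{theorem}\label{thm:relay}
Deciding the winner of \RS{} is \PSPACE-complete.
\end{theorem}

The reductions of~\cite{Kud15,BV18} also reward Painter when Drawer plays out of order, but they rely on many additional edges and colors. We use his ignorance instead. Our graph contains many truncated copies of the same path, which we call referees, and each of them checks a single condition. Painter cannot tell in which referee the play takes place, so he must respect all the conditions at once. When Drawer runs ahead, the presented graph no longer fits in a short referee, and the condition of that referee is lifted.

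Table~\ref{tab} shows the resulting picture.

\begin{table}[ht]
\centering
\small
\begin{tabular}{l||c|c|c|c}
Colors & $k\le2$ & $k=3$ & $k=4$ & fixed $k\ge5$\\
\hline\hline
Connected & \textsf{P} & \textsf{P}~\cite{GKL97} & \PSPACE-c, Thm~\ref{thm:main} & \PSPACE-c, Cor~\ref{cor:k}\\
\hline
Triangle-free & \textsf{P} & \textsf{P}~\cite{GKL99} & \PSPACE-c, Thm~\ref{thm:main} & Open\\
\hline
All graphs & \textsf{P} & Open & \PSPACE-c, Thm~\ref{thm:main} & \PSPACE-c, Cor~\ref{cor:k}
\end{tabular}
\caption{Complexity of deciding whether $\chio(G)\le k$.}
\label{tab}
\end{table}

\subsubsection*{Organization.}

Section~\ref{sec:prelim} contains the definitions and two basic lemmas. Section~\ref{sec:hard} proves Theorem~\ref{thm:relay}, Theorem~\ref{thm:main} and Corollary~\ref{cor:k}, in this order. Section~\ref{sec:open} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

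All graphs are finite and simple.

\begin{definition}
The game $(G,k)$ starts with the empty graph $F$. In each turn, Drawer \emph{presents} a vertex $v$: she adds it to $F$, with edges of her choice, so that $F$ remains isomorphic to an induced subgraph of $G$. Painter gives $v$ a color of $\{1,\dots,k\}$ that appears on no neighbor of $v$. If there is none, he is \emph{stuck} on $v$ and Drawer wins. Painter wins if $|V(G)|$ vertices get colored. We write $\chio(G)$ for the least $k$ such that Painter has a winning strategy.
\end{definition}

A vertex \emph{precedes} another if it is presented earlier. The \emph{earlier neighbors} of $v$ are the neighbors that precede it. Painter's decisions depend only on the history of the presented graph. To analyze a play, we may fix an embedding of its last graph into $G$ and name all presented vertices accordingly.

A play has at most $|V(G)|$ turns, and the legal moves can be listed in polynomial space. This gives the upper bound in our theorems.

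\begin{lemma}[Kudahl~\cite{Kud13,Kud15}]\label{lem:pspace}
Given $G$ and $k$, deciding whether $\chio(G)\le k$ is in \PSPACE.
\end{lemma}

The next notion will let us disregard most vertices of our construction.

\begin{definition}
A strategy for Painter is \emph{thrifty} if it gives color $1$ or $2$ to every vertex with at most one earlier neighbor.
\end{definition}

\begin{lemma}\label{lem:thrifty}
Suppose that Painter follows a thrifty strategy in $(G,4)$, and let $v$ be a presented vertex.
\begin{enumerate}[label=(\alph*),noitemsep]
\item Every earlier neighbor of $v$ that has degree at most $2$ in $G$ has color $1$ or~$2$.
\item If Painter is stuck on $v$, then $v$ has degree at least $4$ in $G$, and at least two of its neighbors have degree at least~$3$.
\end{enumerate}
\end{lemma}

\begin{proof}
A vertex as in (a) has at most one earlier neighbor, since $v$ is not one. For (b), all four colors appear around $v$, and by (a) the neighbors of colors $3$ and $4$ have degree at least~$3$.
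\end{proof}

If a vertex $w$ has not yet been presented, then (a) also holds with degrees computed in $G-w$, by the same argument.

\section{Online 4-coloring is \PSPACE-complete}\label{sec:hard}

\subsection{Quantified formulas and \RS}

In the $3$-\QBF{} game on $\exists x_1\forall y_1\cdots\exists x_\ell\forall y_\ell\,\psi$, where $\psi$ is a $3$-CNF formula, the variables are set in the order $x_1,y_1,\dots,x_\ell,y_\ell$. Satisfier sets the $x_i$, Falsifier sets the $y_i$, and Satisfier wins if $\psi$ is true at the end.

\begin{theorem}[Stockmeyer and Meyer~\cite{SM73}]
Deciding the winner of the $3$-\QBF{} game is \PSPACE-complete.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:relay}]
The game tree has linear depth, so it can be explored in polynomial space. For the hardness, take an instance of $3$-\QBF{} as above and let $n=3\ell+1$. Replace the literals of $\psi$ as follows:
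\[
x_i\mapsto p_{3i-1}\vee q_{3i-1},\qquad
\neg x_i\mapsto p_{3i-1}\vee p_{3i},\qquad
y_i\mapsto p_{3i+1},\qquad
\neg y_i\mapsto q_{3i+1}.
\]
The formula $\varphi$ consists of the resulting clauses and of the \emph{guards} $p_j\vee q_j$, for $j\in\{3i,3i+1\}$ and $1\le i\le\ell$. Observe that $p_j\vee q_j$ is true if and only if Satisfier keeps in round~$j$.

Assume that Satisfier wins the $3$-\QBF{} game. She reads the value of $p_{3i+1}$ as Falsifier's choice for $y_i$. In round $3i-1$ the values of $y_1,\dots,y_{i-1}$ are known, so her strategy gives a value to $x_i$. She passes in this round if $x_i=\bot$ and $p_{3i-1}=\bot$. In all other situations she keeps. Then all guards hold and $q_{3i+1}=\neg y_i$. If $x_i=\top$, then $p_{3i-1}\vee q_{3i-1}$ holds. If $x_i=\bot$, then $p_{3i-1}\vee p_{3i}$ holds. Every true literal thus has a true image, and $\varphi$ is satisfied.

Assume now that Falsifier wins the $3$-\QBF{} game. Satisfier has to keep in round~$1$, and she loses if she passes in a guarded round. So we may suppose that Falsifier chooses all the variables $p_{3i-1}$ and $p_{3i+1}$. He sets $p_{3i-1}=\bot$. If Satisfier keeps in round $3i-1$, he reads this as $x_i=\top$ and sets $p_{3i}=\bot$. If she passes, he reads it as $x_i=\bot$. He then gives $p_{3i+1}$ the value that his strategy gives to $y_i$. Every literal has the same value as its image, so some clause of $\varphi$ is false.
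\end{proof}

\subsection{Reduction to online coloring}

Fix an instance $(n,\varphi)$ of \RS{} with clauses $D_1,\dots,D_c$, and let $N=n+c+1$.

\subsubsection{Combs and constants}

\begin{definition}[Combs]
Let $Z$ be a $6$-cycle, and let $t_0$ and $o$ be two opposite vertices of $Z$. For $j\ge0$, the \emph{comb} $C_j$ is obtained from $Z$ by adding, for $1\le i\le j$, the vertices $m_i,t_i,s_i,r_i$ and the edges
\[
t_{i-1}m_i,\qquad m_it_i,\qquad t_is_i,\qquad s_ir_i.
\]
The comb $C_j^+$ is $C_j$ with one more vertex $m_{j+1}$, adjacent only to $t_j$.
\end{definition}

Color $4$ is meant to travel along $t_0,t_1,\dots,t_N$. The vertex $m_i$ \emph{represents} the variable $p_i$, and $s_i$ \emph{represents} $q_i$. A variable is true when its vertex has been presented and has color~$1$.

\begin{definition}[Constants]
A \emph{$1$-constant} is a single vertex, which is its root. A \emph{$2$-constant} is an edge, rooted at one of its ends. A \emph{$3$-constant} is a path on five vertices, rooted at its center. To \emph{attach} a constant to a vertex $v$, we add a new copy of it and join its root to~$v$.
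\end{definition}

\subsubsection{Construction of the graph}

Each \emph{referee} consists of its own copy of a comb, a new vertex $\kappa$ called a \emph{killer}, and possibly some constants. Only the first referee has a second killer.

\begin{itemize}
\item The referee $S$ has the comb $C_0^+$ and two adjacent killers $\kappa$ and $\kappa'$. We join $\kappa$ to $t_0$ and $\kappa'$ to $o$. A $1$-constant and a $2$-constant are attached to each killer.

\item For $1\le j\le n+1$, the referee $A_j$ has the comb $C_j$. We join $\kappa$ to $t_{j-1}$ and $t_j$, and attach a $1$-constant and a $2$-constant to it (see Figure~\ref{fig}).

\item For $j=n+1+h$ with $1\le h\le c$, and for each vertex $u$ representing a variable of $D_h$, the referee $B_{j,u}$ has the comb $C_j$. We join $\kappa$ to $t_{j-1}$, $t_j$, $u$ and $s_1$. Note that $u\ne s_1$, as $q_1$ does not occur in $\varphi$.

\item For $1\le j\le N-1$, the referee $M_j$ has the comb $C_j^+$. We join $\kappa$ to $t_{j-1}$ and $m_{j+1}$, and attach a $1$-constant and a $2$-constant to it.

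\item The referee $E$ has the comb $C_N$. We join $\kappa$ to $t_N$, and attach a $1$-constant, a $2$-constant and a $3$-constant to it.
\end{itemize}

Informally, $S$ forces color $4$ on $t_0$, and $A_j$ moves it from $t_{j-1}$ to $t_j$. The referee $B_{j,u}$ does the same, but only if the variable of $u$ is true. The referee $M_j$ excludes color $3$ on $m_{j+1}$, and $E$ gives Drawer the win when color $4$ reaches~$t_N$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[w/.style={circle,draw,inner sep=0pt,minimum size=13pt,font=\small}]
\node[w,label=above right:$t_0$] (t0) at (0,0) {4};
\node[w] (b1) at (-0.7,0.8) {2};
\node[w] (a1) at (-1.7,0.8) {1};
\node[w,label=left:$o$] (o) at (-2.4,0) {3};
\node[w] (a2) at (-1.7,-0.8) {2};
\node[w] (b2) at (-0.7,-0.8) {1};
\node at (-1.2,0) {$Z$};
\node[w,label=below:$m_1$] (m1) at (1.2,0) {1};
\node[w,label=above:$t_1$] (t1) at (2.4,0) {4};
\node[w,label=right:$s_1$] (s1) at (2.4,-1) {2};
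\node[w,label=right:$r_1$] (r1) at (2.4,-2) {1};
\node[w,label=below:$m_2$] (m2) at (3.6,0) {2};
\node[w,label=above:$t_2$] (t2) at (4.8,0) {4};
\node[w,label=right:$s_2$] (s2) at (4.8,-1) {1};
\node[w,label=right:$r_2$] (r2) at (4.8,-2) {};
\node[w,label=below:$m_3$] (m3) at (6,0) {1};
\node[w,label=right:$t_3$] (t3) at (7.2,0) {?};
\node[w,label=right:$s_3$] (s3) at (7.2,-1) {2};
\node[w,label=right:$r_3$] (r3) at (7.2,-2) {1};
\node[w,fill=black!25,label=right:$\kappa$] (k) at (6,1.2) {};
\node[w] (c1) at (5.2,2) {1};
\node[w] (c2) at (6.8,2) {2};
\node[w] (c3) at (7.8,2) {1};
\draw (t0)--(b1)--(a1)--(o)--(a2)--(b2)--(t0);
\draw (t0)--(m1)--(t1)--(m2)--(t2)--(m3)--(t3);
\draw (t1)--(s1)--(r1) (t2)--(s2)--(r2) (t3)--(s3)--(r3);
\draw (t2)--(k)--(t3) (c1)--(k)--(c2)--(c3);
\end{tikzpicture}
\caption{The referee $A_3$. The numbers are colors, and $\kappa$ and $r_2$ have not been presented. Painter has to give color $4$ to $t_3$.}
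\label{fig}
\end{figure}

It remains to connect the referees. The \emph{port} of $S$ is the non-root vertex of the $2$-constant attached to $\kappa$. The port of any other referee is its vertex $o$. Let $K=N+8$. Take a path with one vertex for each referee, followed by $40K$ further vertices, which form the \emph{reserve}. Join the port of each referee to the corresponding vertex of this path by a new path with $2N+1$ edges. The resulting graph is $G$, and it can be built in polynomial time.

\begin{lemma}\label{lem:structure}
The graph $G$ is connected, triangle-free and planar, and has maximum degree~$4$ and treewidth~$2$. Every cycle of $G$ lies in a referee, and distinct referees are at distance more than $2N$. If Painter follows a thrifty strategy, he can be stuck only on a killer.
\end{lemma}

\begin{proof}
The connectivity, the location of the cycles and the distances are clear from the construction. Combs have no triangle and the neighbors of each killer are pairwise nonadjacent, so $G$ is triangle-free.

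The only block of $S$ that contains a cycle consists of three paths from $t_0$ to $o$. In any other referee, $Z$ is a block and all other cycles contain $\kappa$. Thus each block of $G$ becomes a forest after deleting one vertex. Hence $G$ has treewidth~$2$, and so it is planar.

Killers have degree $4$. The only other vertices of degree more than $3$ are $t_0$ in $S$, and $t_{j-1}$ in $A_j$, $B_{j,u}$ and $M_j$. Each of them is adjacent to a killer and to three vertices of degree at most $2$. For $B_{j,u}$, this holds because $u$ and $s_1$ have index at most $n$, while $j-1\ge n+1$. Lemma~\ref{lem:thrifty}(b) gives the last assertion.
\end{proof}

The two strategies are given in Lemmas~\ref{lem:drawer} and~\ref{lem:painter} below. They imply the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The problem is in \PSPACE{} by Lemma~\ref{lem:pspace}. By Lemmas~\ref{lem:drawer} and~\ref{lem:painter}, we have $\chio(G)\le4$ if and only if Falsifier wins on $(n,\varphi)$. The hardness follows from Theorem~\ref{thm:relay}, and Lemma~\ref{lem:structure} gives the restrictions on~$G$.
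\end{proof}

\subsubsection{Drawer's winning strategy}

\begin{lemma}\label{lem:drawer}
If Satisfier wins on $(n,\varphi)$, then Drawer wins $(G,4)$.
\end{lemma}

\begin{proof}
Drawer begins by building a stock of small paths with known colors. She presents $16K$ isolated vertices. At least $4K$ of them get the same color, which we rename~$1$. She presents a pendant neighbor for each of $3K$ of these vertices. At least $K$ of the new vertices get the same color, which we rename~$2$. She now has $K$ isolated vertices of color $1$, called \emph{singles}, and $K$ isolated edges colored $1$ and $2$, called \emph{dominoes}.

Next, she presents a vertex adjacent to the end of color $1$ of one domino and to the end of color $2$ of another. She does this three times, using six dominoes. Two of the three new vertices get the same color, which we rename~$3$. The remaining color is~$4$. This gives two paths colored $2,1,3,2,1$.

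The stock is a disjoint union of paths with at most $20K$ vertices in total, so its unused components always embed in the reserve as an induced subgraph. The rest of the presented graph will always be an induced subgraph of one referee. Therefore all the moves below are legal. They use at most $N+3$ singles and $N+2$ further dominoes, so the stock is large enough.

Drawer presents $t_0$, adjacent to both ends of a path colored $2,1,3,2,1$ and to a single. She names the center of the path $o$, and the single $m_1$. This is a copy of $C_0^+$, and $t_0$ gets color $3$ or $4$. If it gets color $3$, she finishes in $S$, with singles and dominoes as constants. She presents $\kappa'$, which sees the colors $1,2,3$ and must get color~$4$. Then she presents $\kappa$, which sees all four colors. So we may assume that $t_0$ has color~$4$.

She now plays stages $j=1,\dots,N$. For $j\le n$, stage $j$ simulates round $j$ of \RS, in which she follows a winning strategy for Satisfier. The following holds at the start of stage $j$.
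\begin{itemize}[noitemsep]
\item Apart from the unused stock, the presented graph is $C_{j-1}^+$ with some of the vertices $s_i$ and $r_i$ missing.
\item The vertices $t_0,\dots,t_{j-1}$ have color $4$, and $m_j$ has color $1$ or $2$.
\item A variable that has been set is true exactly when its vertex has been presented and has color~$1$.
\end{itemize}

Drawer presents $t_j$ with two neighbors. One is $m_j$. If $m_j$ has color $1$, the other is the end of color $2$ of a domino, and she names this end $s_j$ and the second end $r_j$. If $m_j$ has color $2$, the other is a single, which she names $s_j$ for the moment. In particular $s_1$ has color~$2$. In both cases $t_j$ gets color $3$ or~$4$.

Suppose that it gets color $3$. If $j\le n+1$, she presents the killer of $A_j$, with a single and a domino as constants. If $j=n+1+h$ with $h\ge1$, the simulated game is over, so $D_h$ contains a true variable. Its vertex $u$ has color $1$, and she presents the killer of $B_{j,u}$. In both cases the killer sees all four colors. So we may assume that $t_j$ has color~$4$. If $j<N$, she ends the stage in one of two ways.
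\begin{itemize}
\item Suppose that $j\le n$ and Satisfier passes in round $j$. Then $p_j=\bot$, so Drawer has just used a single. She renames it $m_{j+1}$, which does not change the presented graph. Now $s_j$ is missing and $m_{j+1}$ has color $1$. This agrees with $q_j=\bot$ and $p_{j+1}=\top$.
\item Otherwise she presents $m_{j+1}$, adjacent only to $t_j$. If it gets color $3$, she wins with the killer of $M_j$, again with a single and a domino as constants. So it gets color $1$ or $2$. For $j\le n$, she reads this as Falsifier's choice for $p_{j+1}$, and the color of $s_j$ agrees with $q_j=\neg p_j$.
\end{itemize}

After stage $N$, the vertex $t_N$ has color $4$. Drawer presents the killer of $E$, using a single, a domino and the second path colored $2,1,3,2,1$ as constants. Painter is stuck.
\end{proof}

\subsubsection{Painter's winning strategy}

\begin{lemma}\label{lem:painter}
If Falsifier wins on $(n,\varphi)$, then Painter wins $(G,4)$.
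\end{lemma}

Let $\sigma$ be a winning strategy for Falsifier. Thus $\sigma(p_1,q_1,\dots,p_{i-1},q_{i-1},p_i)$ is the value he gives to $p_{i+1}$ when Satisfier keeps in round $i$. We extend $\sigma$ arbitrarily to sequences that do not come from a play, and we let $\sigma$ be $\top$ on the empty sequence.

Painter marks some vertices of color $4$ as \emph{carriers}. Each carrier has a \emph{level} in $\{0,\dots,N\}$. A carrier of level $j\ge1$ has a \emph{parent}, which is an earlier carrier of level $j-1$, and a \emph{link}, which is a common neighbor of the two. It is a \emph{child} of its parent.

Let $t$ be a carrier of level $j$. Following parents gives its \emph{ancestors} $t^0,\dots,t^j=t$, with links $m^1,\dots,m^j$. The \emph{record} of $t$ in the current position is the sequence $(P_1,Q_1,\dots,P_{j-1},Q_{j-1},P_j)$, where
\begin{itemize}[noitemsep]
\item $P_i=\top$ if and only if $m^i$ has color $1$;
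\item $Q_i=\top$ if and only if $t^i$ has a neighbor of color $1$ other than $m^i$ and $m^{i+1}$.
\end{itemize}
The record is empty if $j=0$. If $j\ge n+1$, it gives a valuation $p_i=P_i$, $q_i=Q_i$ of the variables of~$\varphi$.

Let $v$ be the new vertex, and let $F$ be the presented graph, including $v$. Painter uses the first of the following rules that applies. The rules refer only to $F$, and not to an embedding in~$G$.

\begin{enumerate}[label=(R\arabic*)]
\item Suppose that the set of colors around $v$ is $\{1,2\}$, that $v$ lies on a $6$-cycle whose vertex opposite to $v$ has color $3$, and that every neighbor of $v$ outside this cycle has degree $1$. Then $v$ gets color $4$ and becomes a carrier of level~$0$.

\item Suppose that the following conditions hold.
\begin{enumerate}[label=(\roman*),noitemsep]
\item The vertex $v$ has exactly two neighbors $m$ and $s$, colored $1$ and $2$ in some order.
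\item The vertex $m$ has exactly one neighbor $t\ne v$, and $t$ is a carrier of level $j-1$ with $j\le N$.
\item The component of $s$ in $F-v$ has at most two vertices.
\item Either $j\le n+1$, or $j=n+1+h$ and the record of $t$ satisfies $D_h$.
\end{enumerate}
Then $v$ gets color $4$ and becomes a carrier of level $j$, with parent $t$ and link $m$. We call $s$ its \emph{side}.

\item Suppose that $v$ is adjacent to a carrier and to no vertex of color $2$. Then $v$ gets color $2$, with one exception. If the only neighbor of $v$ is a carrier of level at most $n$ that has no child yet, and $\sigma$ is $\top$ on the record of this carrier, then $v$ gets color~$1$.

\item Otherwise $v$ gets the least available color.
\end{enumerate}

These rules keep the coloring proper, and they provide a color unless Painter is stuck. The strategy is thrifty, and a vertex with no earlier neighbor gets color~$1$. Color $3$ is given only by (R4).

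Suppose for a contradiction that, in some play, Painter is stuck on a vertex $w$. Fix an embedding of the last presented graph into $G$. By Lemma~\ref{lem:structure}, $w$ is a killer of some referee $R$. Its four neighbors have four distinct colors, and all earlier turns took place in $G-w$. From now on, the names $Z,o,t_i,m_i,s_i,r_i$ refer to the comb of $R$. Note that $Z$ is the only cycle of $R-w$.

The first claim shows that Painter's levels agree with the true positions.

\begin{claim}\label{cl:position}
Let $t$ be a carrier of level $j$ that lies in $R$. Then $t^0$ lies on $Z$, all other vertices of $Z$ precede it, and $t^0m^1t^1\cdots m^jt^j$ is the unique shortest path from $Z$ to $t$ in $G-w$. In particular, $t$ is at distance $2j$ from $Z$ in $G-w$.
\end{claim}

\begin{proof}
The vertex $t^0$ was colored by (R1), so it is the last presented vertex of a cycle of $G-w$. It is at distance at most $2j\le2N$ from $t$. By Lemma~\ref{lem:structure}, this cycle is~$Z$.

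Just before $t^i$ was presented, $m^i$ had exactly one presented neighbor. Hence $m^1\notin Z$, because all of $Z$ precedes $t^1$. Similarly $m^{i+1}\ne m^i$, because the two neighbors $t^{i-1}$ and $t^i$ of $m^i$ precede $t^{i+1}$. So the walk $t^0m^1\cdots t^j$ leaves $Z$ at its first step and never turns back along an edge. It stays within distance $2N$ of $R$, where $G-w$ has no cycle other than $Z$. Therefore each of its steps moves away from~$Z$.
\end{proof}

\begin{claim}\label{cl:start}
The referee $R$ is not $S$.
\end{claim}

\begin{proof}
Suppose that $R=S$. Let $w'$ be the other killer, and let $y$ and $y'$ be the neighbors of $w$ and $w'$ on $Z$, so that $\{y,y'\}=\{t_0,o\}$. The roots of the constants attached to $w$ have colors in $\{1,2\}$. Hence $y$ and $w'$ have colors $3$ and $4$ in some order.

Assume that $y$ has color $4$. Its earlier neighbors have colors in $\{1,2\}$ by Lemma~\ref{lem:thrifty}(a), so (R4) did not give this color. Thus $y$ is a carrier, and its level is $0$ by Claim~\ref{cl:position}. By (R1), the vertex $y'$ has color $3$. This is impossible, since its neighbor $w'$ has color~$3$.

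So $y$ has color $3$ and $w'$ has color $4$. As $w'$ is at distance $1$ from $Z$, it is not a carrier. It was therefore colored by (R4), and it has an earlier neighbor of color $3$. By Lemma~\ref{lem:thrifty}(a), this neighbor is $y'$. Thus $t_0$ and $o$ both have color $3$, and each precedes the killer adjacent to it. For each of them, the set of colors of its earlier neighbors is exactly $\{1,2\}$.

Write $Z=t_0\,b_1\,a_1\,o\,a_2\,b_2$. Both $a_1$ and $a_2$ precede $o$, and by symmetry we may assume that $a_2$ has color $2$. A vertex of color $2$ has an earlier neighbor that is a carrier or has color $1$. For $a_2$, this can only be $b_2$. Since $b_2$ precedes $o$, it is not a carrier, so it has color $1$. If the leaf $m_1$ precedes $t_0$, it has color $1$ too. Hence the earlier neighbor of $t_0$ of color $2$ is~$b_1$.

We have shown that $a_1,a_2,b_2$ precede $o$, and that $b_1$ precedes $t_0$. So the later of $t_0$ and $o$ completed the cycle $Z$. At that time its opposite vertex had color $3$, and its only possible neighbor outside $Z$ was the leaf $m_1$. Rule (R1) then gave it color $4$, a contradiction.
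\end{proof}

Thus $w$ is the only killer of $R$.

\begin{claim}\label{cl:colors}
The following statements hold in the comb of $R$.
\begin{enumerate}[label=(\alph*),noitemsep]
\item No vertex $m_i$ or $s_i$ has color $4$.
\item If $t_j$ has color $4$, then it is a carrier of level $j$, with ancestors $t_0,\dots,t_j$ and links $m_1,\dots,m_j$. Its only possible child is $t_{j+1}$.
\item If $t_j$ has color $4$, then all its colored neighbors have color $1$ or $2$.
\end{enumerate}
\end{claim}

\begin{proof}
In $G-w$, the vertices of the comb have degree at most $3$. Those of degree $3$ are among $o$ and the $t_i$, and all their neighbors have degree at most $2$. By Lemma~\ref{lem:thrifty}(a), no vertex of the comb sees the colors $1,2,3$ when it is presented. So every vertex of the comb that has color $4$ is a carrier.

Now (a) and (b) follow from Claim~\ref{cl:position}. Indeed, $m_i$ and $s_i$ are at odd distance from $Z$, and $r_j$ cannot be a carrier because it is a leaf. In (c), the earlier neighbors of $t_j$ are covered by Lemma~\ref{lem:thrifty}(a). A later neighbor sees color $4$ and at most one other color. It is colored by (R3) or (R4), and gets color $1$ or~$2$.
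\end{proof}

The next claim says that Drawer cannot move color $4$ along the comb without playing \RS{} by its rules.

\begin{claim}\label{cl:play}
Suppose that $t_{n+1}$ has color $4$. Then its record never changes after it is colored, and this record is a play of \RS{} in which Falsifier follows $\sigma$. Moreover, $s_1$ has color~$2$.
\end{claim}

\begin{proof}
By Claim~\ref{cl:colors}(b), the vertices $t_0,\dots,t_{n+1}$ are carriers, presented in this order, and each $m_i$ with $i\le n+1$ precedes $t_i$. Also $P_i=\top$ if and only if $m_i$ has color $1$, and $Q_i=\top$ if and only if $s_i$ has been presented and has color~$1$.

Let $1\le i\le n$, and suppose that $s_i$ is presented after $t_i$. Its only other possible earlier neighbor is $r_i$, which then had no earlier neighbor and has color $1$. So $s_i$ is colored by (R3). It gets color $1$ only through the exception, which requires that $s_i$ precedes $t_{i+1}$ and that $\sigma$ is $\top$ on the record of $t_i$. In particular, $Q_i$ does not change once $t_{i+1}$ is colored. Hence the records of $t_0,\dots,t_{n+1}$ never change.

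If $m_1$ precedes $t_0$, it has no earlier neighbor and gets color $1$. Otherwise it is presented between $t_0$ and $t_1$, and it gets color $1$ by the exception in (R3). So $P_1=\top$.

Now consider round $i$, with $1\le i\le n$. When $t_i$ was presented, its only neighbors were $m_i$ and its side, and they had colors $1$ and $2$ in some order. There are two cases.
\begin{itemize}
\item The side is $s_i$. Then $Q_i=\neg P_i$. The vertex $m_{i+1}$ is presented between $t_i$ and $t_{i+1}$, when its only neighbor is the childless carrier $t_i$. By (R3), $P_{i+1}$ is the value of $\sigma$ on the record of $t_i$. So Satisfier keeps, and Falsifier follows~$\sigma$.
\item The side is $m_{i+1}$. This vertex precedes $t_i$ and $t_{i+1}$, so it has no earlier neighbor and has color $1$. Thus $P_{i+1}=\top$ and $P_i=\bot$. If $Q_i=\bot$, this is a pass. If $Q_i=\top$, then $s_i$ was presented after $t_i$ and got color $1$, so $\sigma$ is $\top$ on the record of $t_i$. Again Satisfier keeps, and Falsifier follows~$\sigma$.
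\end{itemize}
Since $P_1=\top$, the first case holds for $i=1$, and $s_1$ has color~$2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:painter}]
By Claim~\ref{cl:start}, it remains to exclude the referees $M_j$, $E$, $A_j$ and $B_{j,u}$. If $t_{n+1}$ has color $4$, let $\nu$ be the valuation given by its record. By Claims~\ref{cl:colors} and~\ref{cl:play}, every carrier $t_j$ with $j\ge n+1$ gives this same valuation at all times, and $\nu$ does not satisfy~$\varphi$.

Suppose that $R=M_j$. Three neighbors of $w$, namely $m_{j+1}$ and the two roots, have degree at most $2$. Their colors lie in $\{1,2\}$, so they are not distinct.

Suppose that $R=E$. The three roots are not connected to $Z$ in $G-w$, so they are not carriers. Each has at most two earlier neighbors, so none has color $4$. Hence $t_N$ has color $4$, and $t_{n+2},\dots,t_N$ were all colored by (R2). By condition~(iv), $\nu$ satisfies $D_1,\dots,D_c$, a contradiction.

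Finally, suppose that $R=A_j$ or $R=B_{j,u}$. Let $e$ and $e'$ be the neighbors of $w$ other than $t_{j-1}$ and $t_j$. They do not have color $4$, by Lemma~\ref{lem:thrifty}(a) in $A_j$ and by Claim~\ref{cl:colors}(a) in $B_{j,u}$. So $t_{j-1}$ or $t_j$ has color $4$, and by Claim~\ref{cl:colors}(b) it is $t_{j-1}$. It follows that $e$ and $e'$ have colors $1$ and $2$, by Lemma~\ref{lem:thrifty}(a) in $A_j$ and by Claim~\ref{cl:colors}(c), applied to the ancestors of $t_{j-1}$, in $B_{j,u}$. Thus $t_j$ has color $3$. It was colored by (R4), so $m_j$ and $s_j$ precede it and have colors $1$ and $2$ in some order.

We claim that $t_{j-1}$ precedes $t_j$. Otherwise the path $m_jt_js_j$ was already there when $t_{j-1}$ became a carrier. If $j=1$, then $m_1$ was a neighbor of $t_0$ outside $Z$ and had degree $2$, contrary to (R1). If $j\ge2$, then $m_j$ was the side of $t_{j-1}$, and its component had at least three vertices, contrary to condition~(iii).

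So conditions (i) and (ii) of (R2) held when $t_j$ was presented, with $m=m_j$ and $s=s_j$. Condition (iii) held as well, since the component of $s_j$ was contained in $\{s_j,r_j\}$. In $A_j$, condition (iv) held because $j\le n+1$. In $B_{j,u}$, with $j=n+1+h$, the vertex $s_1$ has color $2$ by Claim~\ref{cl:play}, so $u$ has color $1$. Then $\nu$ satisfies $D_h$, and (iv) held again. In both cases Painter gave color $4$ to $t_j$, a contradiction.

Therefore Painter is never stuck.
\end{proof}

\subsection{Reduction to more colors}

A universal vertex costs exactly one color. This needs an argument, because Painter cannot recognize this vertex when it is presented.

\begin{lemma}\label{lem:apex}
Let $G$ be any graph, and let $G'$ be obtained from $G$ by adding a vertex adjacent to all others. Then $\chio(G')=\chio(G)+1$.
\end{lemma}

\begin{proof}
Let $k=\chio(G)$. If Drawer presents the added vertex first, its color cannot be used again. Hence $\chio(G')\ge k+1$.

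For the converse, let $F$ be isomorphic to an induced subgraph of $G'$. If $F$ has no universal vertex, it embeds in $G$ as an induced subgraph. If $u$ is any universal vertex of $F$, then $F-u$ does, because exchanging two universal vertices is an automorphism of~$F$.

Call a colored graph \emph{good} if, up to renaming the colors, it is a position of $(G,k)$ from which Painter wins. In $(G',k+1)$, Painter maintains that the presented graph $F$ satisfies one of the following conditions:
\begin{enumerate}[label=(\arabic*),noitemsep]
\item $F$ has no universal vertex and is good;
\item $F$ has a universal vertex $u$, and $F-u$ is good.
\end{enumerate}
The choice of $u$ in (2) does not matter, since each universal vertex has a color of its own. Both conditions imply that at most $k+1$ colors are used, and the empty graph satisfies (1). Suppose that Drawer presents $v$, and let $F'$ be the new graph.

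Assume that (1) holds. If $v$ is universal in $F'$, Painter gives it a new color, and (2) holds. Otherwise $F'$ has no universal vertex, so $v$ is a legal move from $F$ in $(G,k)$. Painter makes a winning reply, and (1) holds.

Assume that (2) holds. If $v$ is adjacent to a universal vertex $u$ of $F$, then $u$ is universal in $F'$, and $v$ is a legal move from $F-u$ in $(G,k)$. Painter makes a winning reply with the $k$ colors other than that of $u$, and (2) holds. Otherwise $F'$ has no universal vertex, so it embeds in $G$. From the good position $F-u$, Drawer could then legally present $u$ and afterwards $v$. Every reply to $u$ uses a new color, so $F$ is good. Painter makes a winning reply to $v$, and (1) holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:k}]
Apply Lemma~\ref{lem:apex} $k-4$ times to the graphs of Theorem~\ref{thm:main}. Each step preserves connectivity and increases the treewidth by at most one. Membership in \PSPACE{} is Lemma~\ref{lem:pspace}.
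\end{proof}

\section{Open problems}\label{sec:open}

For unrestricted graphs, the only fixed number of colors left is three. Gy\'arf\'as, Kir\'aly and Lehel~\cite{GKL97} showed that there are infinitely many minimal disconnected graphs with $\chio(G)=4$, so a finite list of obstructions cannot solve this case. Our reduction does not reach it either, since greedy coloring already uses three colors on a comb and we need one more for the carriers. Can $\chio(G)\le3$ be decided in polynomial time for all graphs?

Our graphs have treewidth~$2$ and contain odd cycles. Is deciding $\chio(G)\le4$ still hard for bipartite graphs, and is it polynomial for forests? Finally, universal vertices create triangles and large degrees. We expect that, for each fixed $k\ge5$, the problem remains \PSPACE-complete for triangle-free graphs of maximum degree~$k$.

\end{document}
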